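\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[height=22.5cm,width=15.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\PR}{\Phi_{\R}}
\newcommand{\PC}{\Phi_{\C}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
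\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}

\title[Manifolds associated with reciprocal units]{Subvarieties and
deformations of compact complex manifolds associated with reciprocal units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every number field with an involution and a real embedding we attach compact
complex non-K\"ahler manifolds. They occur in every dimension $n\geq2$ and
include those of Miebach and Oeljeklaus. We determine all their analytic subsets
and, when the fixed field of the involution is totally real, all their
deformations in the large.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a complete list of the analytic subsets of the manifolds of
Miebach and Oeljeklaus~\cite{MO}, of all their deformations, and of a larger
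class of manifolds which exists in every dimension $n\geq2$.

The manifolds of~\cite{MO} are compact quotients of $(\C\times\HH)^d$, defined
by a totally real field of degree $2d$ with a primitive reciprocal unit. They
generalize the Inoue surfaces $S^+$ of~\cite{In}. It is proved in~\cite{MO} that
they have algebraic dimension zero, and three questions are left open: the
existence of proper subvarieties, of locally conformally K\"ahler metrics, and,
for $d\geq3$, of automorphisms which are Anosov along the orbits of $\Aut^0$.

We first remove the hypothesis that the field is totally real. Let $K$ be any
number field of degree $2d$ with an involution and with $2s>0$ real embeddings.
After choosing a set $\Phi$ of $d$ embeddings, called a type, we construct
compact quotients $X$ of $\C^s\times\HH^s\times\C^{d-s}$ on which $(\C^*)^s$ acts
freely. Each $X$ lies in a family of twists $X_t$, $t\in\C^{s^2}$. The manifolds
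of~\cite{MO} have $s=d$.

The main result, Theorem~\ref{Thm:main}, states that every irreducible analytic
subset of $X$ of positive dimension is smooth and is a manifold of the same
kind, attached to a subfield from which $\Phi$ is induced. It also says exactly
which subfields occur. So not only $X$ but each of its subvarieties has
algebraic dimension zero. A manifold of~\cite{MO} has no proper subvariety of
positive dimension if and only if its type is primitive. For all
$n\geq2s\geq2$ we obtain $n$-dimensional manifolds without such subvarieties and
with $\Aut^0(X)\cong(\C^*)^s$. The other two questions have short answers, given
in Section~\ref{Subs:questions}.

Furthermore, if the fixed field of the involution is totally real, as it is
in~\cite{MO}, then every deformation in the large of $X$ is a twist
(Theorem~\ref{Thm:def}). The classification therefore holds on the whole
deformation class. We do not know the deformation class for other fixed fields.

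The closest earlier results on subvarieties concern the manifolds
of~\cite{OT}. From~\cite{OV,Ver} we take the use of an exact semipositive form;
for the manifolds of~\cite{MO} exact forms of this kind appear in~\cite{KP}.
From~\cite{OVV}, where subvarieties of minimal positive dimension are shown to
be flat, we take the idea of expressing the tangent spaces of a subvariety by
sections of flat line bundles. Types and primitivity are modelled on complex
multiplication~\cite{ST}. Other generalizations of $S^+$, covered by
$\HH\times\C^{n-1}$, are studied in~\cite{Pet,CZ}.

\section{The construction}

After fixing the arithmetic data, we define the groups and their quotients in
Section~\ref{Subs:groups} and compare them with~\cite{MO} in
Section~\ref{Subs:MO}. Section~\ref{Subs:special} describes the submanifolds
that come from subfields.

\subsection{Types and reciprocal units}

Let $K$ be a number field of degree $2d$ with an automorphism $a\mapsto a'$ of
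order two. Let $F$ be the fixed field, $K^-=\{a;\ a'=-a\}$ and
$K_\R=K\otimes\R$. For an embedding $\tau\colon K\to\C$ put
$\tau'(a)=\tau(a')$. We assume that $K$ has $2s>0$ real embeddings.

\begin{defn}
A \emph{type} is a set $\Phi$ of embeddings which contains exactly one of
$\tau,\tau'$ for every $\tau$, and exactly one of $\tau,\bar\tau$ for every
non-real $\tau$. It is \emph{induced} from a subfield $L$ if it consists of all
extensions of some set of embeddings of $L$. It is \emph{primitive} if this
happens only for $L=K$.
\end{defn}

Types exist: from each set $\{\tau,\tau',\bar\tau,\bar\tau'\}$ take $\tau$, and
take also $\bar\tau'$ if the set has four elements. Fix a type and split it as
$\PR\sqcup\PC$ into real and non-real embeddings, so that $|\PR|=s$. The map
$\sigma\mapsto\sigma^*:=\bar\sigma'$ permutes $\PC$. We write
$\Phi(a)=(\tau(a))_{\tau\in\Phi}$ and define $\PR(a)$ likewise.

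Let $\mathcal U$ be the group of units $u\in\OO_K^*$ with $uu'=1$ that are
positive at all real embeddings, and put $\Log u=(\log\tau(u))_{\tau\in\PR}$. A
subgroup $U\subset\mathcal U$ is \emph{admissible} if $\Log$ maps it
isomorphically onto a lattice of $\R^s$. Such subgroups exist, because by
Dirichlet's theorem the vectors $\Log((\varepsilon/\varepsilon')^2)$,
$\varepsilon\in\OO_K^*$, span $\R^s$. Since $|\sigma^*(u)|=|\sigma(u)|^{-1}$, we
have
\begin{equation}\label{Eqn:unimod}
\textstyle\prod_{\sigma\in\PC}|\sigma(u)|=1\qquad(u\in\mathcal U).
\end{equation}

Every $\Q$-linear map $\lambda\colon K^-\to\Q^s$ can be written uniquely as
$\lambda(c)=\sum_{\tau\in\Phi}\tau(c)e_\tau$ with $e_\tau\in\C^s$, and $e_\tau$
is real for $\tau\in\PR$. We fix $\lambda$ such that $(e_\tau)_{\tau\in\PR}$ is
a basis of $\R^s$; then $\lambda$ is surjective. For instance, if
$F=\Q(\vartheta)$ and $0\neq\delta\in K^-$, we may take
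$\lambda(c)=(\Tr_{F/\Q}(\delta\vartheta^jc))_{0\leq j<s}$. Put
$\langle a,b\rangle=\lambda(a'b-ab')$.

\subsection{The groups and their quotients}\label{Subs:groups}

Let $\B=\{w\in\C^\Phi;\ \Im w_\tau>0\text{ for }\tau\in\PR\}$ and
$\D=\C^s\times\B$, a domain of dimension $n=d+s$ with coordinates $(z,w)$. We
write $\pi\colon\D\to\HH^s$ for the map $(w_\tau)_{\tau\in\PR}$ and put
$v=\Im\pi$. Sometimes we use the coordinates $z=\sum_{\tau\in\PR}z_\tau e_\tau$.
For $u\in\mathcal U$, $a\in K_\R$ and $c\in\C^s$ define
\begin{equation}\label{Eqn:action}
g(u,a,c)(z,w)=\Bigl(z+c+\sum_{\tau\in\Phi}\tau(a')\bigl(\tau(u)w_\tau
+\tfrac12\tau(a)\bigr)e_\tau,\ \bigl(\tau(u)w_\tau+\tau(a)\bigr)_{\tau\in\Phi}
\Bigr).
\end{equation}
Using $uu'=1$ one finds
\[
g(u,a,c)\,g(u_1,a_1,c_1)=
g\bigl(uu_1,\ a+ua_1,\ c+c_1+\tfrac12\langle a,ua_1\rangle\bigr).
\]
We identify $c\in\C^s$ with the central element $g(1,0,c)$. Whenever an element
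is called $\gamma$, the letters $u,a,c$ denote its components.

The elements with $u=1$ and $c\in\R^s$ form a simply connected nilpotent group
$N$, in which the commutator is $\langle a,a_1\rangle$. Its rational points
$N_\Q$ are given by $a\in K$, $c\in\Q^s$. The group $N$ acts simply transitively
on every fibre of $v$. Indeed, the displacement of $w$ determines $\tau(a)$ for
$\tau\in\Phi$, hence for all non-real $\tau$. The displacement of $\Im z$ then
determines $\tau(a')$ for $\tau\in\PR$, and that of $\Re z$ determines $c$.

We use the following facts from~\cite[Chapter~II]{Rag}. A discrete subgroup of
$N$ is finitely generated and cocompact in its real Zariski closure, which is
connected. A lattice contained in $N_\Q$ meets every connected subgroup defined
over $\Q$ in a lattice.

\begin{defn}
A group $\Gamma$ of elements $g(u,a,c)$ with $a\in K$ is \emph{admissible} if
its image $U$ in $\mathcal U$ is admissible and the kernel $\Gamma_N$ of
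$\Gamma\to U$ is a lattice of $N$ contained in $N_\Q$. We define the
homomorphism $t_\Gamma\colon U\to\C^s/\Q^s$ by $t_\Gamma(u)=c\bmod\Q^s$. For
$t\in\Hom(U,\C^s)$, the \emph{twist} $\Gamma^t$ is the admissible group of all
$\gamma^t=g(u,a,c+t(u))$, $\gamma\in\Gamma$.
\end{defn}

\begin{ex}
Let $U$ be admissible, let $M\subset K$ be a fractional ideal, and let
$C\subset\Q^s$ be a lattice containing $\frac12\langle M,M\rangle$. Then
$\{g(u,a,c);\ u\in U,\ a\in M,\ c\in C\}$ is admissible. Its subgroup $\{u=1\}$
is normalized by every $g(u,0,c)$, and for suitable $M$ and $C$ it contains any
given finite subset of $N_\Q$.
\end{ex}

Let $\Gamma$ be admissible. The lattice $\Gamma_N$ acts freely, properly and
cocompactly on the fibres of $v$, and so does $U$ on the base $\R^s_{>0}$. Hence
\[
X=\Gamma\backslash\D\quad\text{and}\quad X_t=\Gamma^t\backslash\D
\]
are compact complex manifolds of dimension $d+s$. Conjugation by $g(1,b,c_0)$,
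with $b\in K$ and $c_0\in\C^s$, preserves admissibility, $U$ and $t_\Gamma$.

For $\tau\in\PR$ write $w_\tau=x_\tau+iv_\tau$. The form $dx_\tau/v_\tau$ is
$\Gamma$-invariant. Therefore
\[
\omega_\tau=d\Bigl(\frac{dx_\tau}{v_\tau}\Bigr)=
\frac{dx_\tau\wedge dv_\tau}{v_\tau^2}\qquad\text{and}\qquad
\omega=\sum_{\tau\in\PR}\omega_\tau
\]
are exact semipositive $(1,1)$-forms on $X$. In particular, $X$ is not K\"ahler.

\subsection{The totally real case}\label{Subs:MO}

Let $K$ be totally real, so that $s=d$ and $\lambda$ is bijective. The group
$\mathcal U$ has rank $d$ and meets each proper subfield in a group of rank at
most $d/2$. So it contains a primitive element $u_0$ of $K$. Conversely, a
primitive reciprocal unit $u_0$ defines an involution by $u_0'=u_0^{-1}$.

The surjection $\bigwedge^2_\Q K\to K^-$, $a\wedge b\mapsto a'b-ab'$, is
$u_0$-invariant. Its kernel is therefore the space $(W_2)_\Q$
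of~\cite[\S2.3]{MO}, and $N_\Q$ is the rational structure defined there. The
group $\Gamma_A$ of~\cite{MO} is $\mathcal U$, and the ordering of the pairs of
eigenvalues of $u_0$ is the choice of a type. In the coordinates
$(z_\tau,w_\tau)$, formula~\eqref{Eqn:action} is the action on
$(\C\times\HH)^d$ used there. (Rescaling the eigenvectors only replaces $\OO_K$
by an ideal $\xi\OO_K$, where $\xi$ has suitable signs.) Thus the manifolds
of~\cite{MO} are among ours, with $s=d$ and $t_\Gamma=0$. Their twists are
proposed in~\cite[\S3.8]{MO}.

\subsection{Submanifolds associated with subfields}\label{Subs:special}

Suppose that $\Phi$ is induced from a subfield $L=L'$. Then the involution is
non-trivial on $L$, and $\Psi=\Phi|_L$ is a type of $L$. Every extension of a
real embedding of $L$ is real, because $\Phi$ separates $\sigma$ from
$\bar\sigma$. So $s_L:=|\Psi_\R|$ equals $s/[K:L]$.

Let $\xi\in K$ satisfy $\tau(\xi)>0$ for all $\tau\in\PR$. Put
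$f_\psi=\sum_{\tau|_L=\psi}\tau(\xi\xi')e_\tau$ for $\psi\in\Psi$, and
\begin{align*}
P&=P(L,\xi)=\operatorname{span}_\C\Phi(\xi L)
=\{w;\ w_\tau=\tau(\xi)\zeta_{\tau|_L}\text{ for some }\zeta\in\C^\Psi\},\\
V&=V(L,\xi)=\operatorname{span}_\C\lambda(\xi\xi'L^-)
=\operatorname{span}_\C\{f_\psi;\ \psi\in\Psi\}.
\end{align*}
The vectors $f_\psi$ with $\psi\in\Psi_\R$ are real and linearly independent.
Write $S=V\times(P\cap\B)$.

\begin{defn}\label{Defn:special}
The sets $g(1,b,c_0)S$, with $b\in K$ and $c_0\in\C^s$, are called
\emph{special} if
\begin{enumerate}[(a)]
\item $\dim V=s_L$, and
\item the group $U_{L,\xi}=\{u\in U\cap L;\ t_\Gamma(u)\in(V+\Q^s)/\Q^s\}$ has
rank $s_L$.
\end{enumerate}
\end{defn}

The rank in (b) is always at most $s_L$. A special set has dimension $n/[K:L]$,
and $L=K$ gives $\D$ itself.

\begin{lem}\label{Lem:stab}
Let $\gamma=g(u,a,c)$ with $a\in K$. If $\pi(\gamma S)$ meets $\pi(S)$, then
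$u\in L$ and $a\in\xi L$. For $u\in L$ and $l\in L_\R$, the map $g(u,\xi l,c)$
preserves $\C^s\times(P\cap\B)$ and acts there by
\begin{equation}\label{Eqn:sub}
(z,\zeta)\mapsto\Bigl(z+c+\sum_{\psi\in\Psi}\psi(l')\bigl(\psi(u)\zeta_\psi
+\tfrac12\psi(l)\bigr)f_\psi,\ \bigl(\psi(u)\zeta_\psi+\psi(l)\bigr)_\psi\Bigr).
\end{equation}
In particular, it acts on $z\bmod V$ as the translation by $c$.
\end{lem}

\begin{proof}
Fix $\psi\in\Psi_\R$. By hypothesis there is $\zeta\in\HH$ such that
$\tau(u)\zeta+\tau(a/\xi)$ is the same for all extensions $\tau$ of $\psi$.
Imaginary parts show that $\tau(u)$ does not depend on $\tau$, and then neither
does $\tau(a/\xi)$. Hence $u,a/\xi\in L$. Formula~\eqref{Eqn:sub} follows
from~\eqref{Eqn:action} by substitution.
\end{proof}

\begin{prop}\label{Prop:special}
The image in $X$ of a special set is a compact submanifold. It is isomorphic to
a manifold of Section~\ref{Subs:groups} for the field $L$ and the type $\Psi$.
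\end{prop}

\begin{proof}
After conjugation the set is $S$. By Lemma~\ref{Lem:stab}, a translate
$\gamma S$ meets $S$ only if $u\in L$, $a\in\xi L$ and $c\in V$, and then
$\gamma S=S$. So $\Gamma_S\backslash S\to X$ is an injective immersion, where
$\Gamma_S$ is the stabilizer. By (a) and~\eqref{Eqn:sub}, it remains to show
that $\Gamma_S$ is admissible for $L$, $\Psi$ and the map
$\lambda(\xi\xi'\,\cdot\,)\colon L^-\to V\cap\Q^s$.

The group $\Gamma_S\cap N$ is a lattice in the rational subgroup
$\{a\in\xi L_\R,\ c\in V\cap\R^s\}$. By (b) it now suffices to lift a power of
each $u\in U_{L,\xi}$ to $\Gamma_S$. Write a lift of $u$ to $\Gamma$ as $n_1h$
with $n_1\in N_\Q$ and $h=g(u,0,c_1)$, $c_1\in V$. By the example above,
$\Gamma_N$ and $n_1$ lie in a lattice $\Lambda$ of $N$ normalized by $h$. Then
$(n_1h)^j=n_jh^j$ with $n_j\in\Lambda$. Since $\Gamma_N$ has finite index in
$\Lambda$, we have $\Gamma_Nn_i=\Gamma_Nn_j$ for some $i<j$. This gives
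$h^{j-i}\in\Gamma_S$.
\end{proof}

\section{Analytic subsets of the quotient manifolds}

We now show that there are no other analytic subsets. The key point is that
certain meromorphic functions on such a subset are constant
(Sections~\ref{Subs:max} to~\ref{Subs:aut}). This makes the subset algebraic,
and an arithmetic lemma then produces the subfield. We use Lelong's theorems,
see~\cite[Chapter~III]{Dem}: smooth forms are locally integrable on an analytic
set, Stokes' formula holds for compactly supported forms, and the volume of the
set in a ball centred at one of its points has a positive lower bound depending
only on the radius and the dimension.

\subsection{Periodic sets and the maximum principle}\label{Subs:max}

Call an irreducible analytic subset of $\D$ \emph{periodic} if its
$\Gamma$-translates form a locally finite family. Every irreducible analytic
subset of $X$ is the image of a periodic set, namely of any irreducible
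component of its preimage.

Throughout this section $Y$ is periodic of dimension $k>0$. Its stabilizer
$\Gamma_Y$ acts cocompactly on $Y$, because only finitely many translates of $Y$
meet a compact fundamental set. Let $U_Y$ be the image of $\Gamma_Y$ in $U$, and
put $K_Y=\Q(U_Y)$, $\Lambda_Y=\Gamma_Y\cap N$ and
$\widehat Y=\Lambda_Y\backslash Y$. Then $K_Y'=K_Y$, and
$v\colon\widehat Y\to\R_{>0}^s$ is proper. Let $r$ be the generic rank of
$\pi|_Y$.

\begin{lem}\label{Lem:max}
Let $\sigma,\tau\in\PR$.
\begin{enumerate}[\rm(i)]
\item The function $w_\tau$ is not constant on $Y$, and $0<r<k$.
\item If $\sigma=\tau$ on $K_Y$, then $w_\sigma=\alpha w_\tau+\beta$ on $Y$ for
some $\alpha>0$ and $\beta\in\R$.
\item We have $\sigma'\neq\tau$ on $K_Y$. In particular, $U_Y\neq\{1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $w_\tau$ is constant, then $\tau(u)w_\tau+\tau(a)=w_\tau$ forces $u=1$
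and $a=0$ for all $\gamma\in\Gamma_Y$. Then $w$ and $\Im z$ are invariant and
pluriharmonic, hence constant, which contradicts $k>0$. Since $\omega$ is exact,
the integral of $\omega^k$ over the image of $Y$ in $X$ vanishes. So $r<k$.

(ii) The invariant function $v_\sigma/v_\tau$ attains a maximum $\alpha$ on $Y$.
The pluriharmonic function $v_\sigma-\alpha v_\tau\leq0$ has a zero, so it
vanishes on $Y$.

(iii) Otherwise the plurisubharmonic function $-\log v_\sigma-\log v_\tau$ is
invariant, hence constant on $Y$. Then $\omega_\sigma+\omega_\tau$ vanishes on
$Y$, which contradicts (i).
\end{proof}

The equations in (ii) define an affine subspace $A_Y\subset\C^{\PR}$. It is
defined over $\R$ and contains $\pi(Y)$. Its dimension is the number of distinct
characters $\tau|_{U_Y}$, $\tau\in\PR$.

\subsection{A recurrence property}

A meromorphic function $f$ on $Y$ is called \emph{automorphic} if there is a
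character $\chi\colon U_Y\to\C^*$ with $f\circ\gamma=\chi(u)f$ for all
$\gamma\in\Gamma_Y$.

\begin{lem}\label{Lem:rec}
We have $\dim A_Y=r$ and $\Lambda_Y\not\subset\R^s$. If $f$ is automorphic and
$df$ vanishes on the kernel of $d(\pi|_Y)$ at generic points, then $f$ is
constant.
\end{lem}

\begin{proof}
For the first two assertions take $f=1$. Let $Y^\circ$ be the connected,
$\Gamma_Y$-invariant set of smooth points at which $f$ is holomorphic and
$\pi|_Y$ has rank $r$. It is foliated by the connected components of the fibres
of $\pi$. The map $\varphi=(\pi,f)$ has rank $r$ on $Y^\circ$ and is constant on
the leaves.

Let $O\subset Y^\circ$ be a small foliation box and let $\widetilde O$ be the
open union of the leaves meeting $O$. We claim that $\gamma\widetilde O$ meets
$\widetilde O$ for some $\gamma\in\Lambda_Y$ with $a\neq0$. Suppose not, and put
$Z=\Lambda_Y\cap\R^s$. Then the image $O_1$ of $\widetilde O$ in $Z\backslash Y$
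embeds in $\widehat Y$. It is relatively compact there, because $v$ is proper.
So $\int_{O_1}\omega^r\wedge\Omega^{k-r}<\infty$, where $\Omega$ is a Hermitian
form on $X$.

On the other hand, every fibre of $O_1\to\pi(O)$ contains, up to a proper
analytic subset, a closed analytic subset of $Z\backslash\D$ of dimension
$k-r>0$. This subset is not compact, since $Z\backslash\D$ is Stein. As $\Omega$
comes from the compact manifold $X$, Lelong's lower bound shows that it has
infinite volume. By Fubini's theorem the integral is infinite. This proves the
claim.

Now let $O$ shrink to a point $y$, and let $B$ be the image under $\varphi$ of a
fixed box around $y$. Since $\varphi(\widetilde O)=\varphi(O)$, we obtain
$a_j\in K\setminus\{0\}$ such that $e_j=(\PR(a_j),0)$ tends to $0$, and such that
$B+e_j$ and $B$ share a non-empty open subset arbitrarily close to
$\varphi(y)$. Write $B-\varphi(y)$ near $0$ as the graph of a holomorphic map $h$
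on a ball $\Delta$. The small vectors $(p,q)$ with $h(x+p)=h(x)+q$ for all
$x\in\frac12\Delta$ form a closed local subgroup of $\C^{s+1}$. Near $0$ it
therefore coincides with a real linear subspace. By the identity theorem it
contains $e_j$ for large $j$. Such an $e_j$ is tangent to $B$ at all points near
$\varphi(y)$. By analytic continuation, $\PR(a_j)$ lies in the complex vector
space
\[
E=\{e\in\C^{\PR};\ (e,0)\in\operatorname{im}d_x\varphi\text{ for all }
x\in Y^\circ\}.
\]
This space is stable under the diagonal action of $U_Y$, and no coordinate of
$\PR(a_j)$ is zero. So $E$ meets every weight space of $U_Y$ non-trivially, and
\[
\dim A_Y\leq\dim E\leq r\leq\dim A_Y.
\]
Hence $\operatorname{im}d\varphi=E\times\{0\}$, that is, $df=0$.
\end{proof}

\subsection{Automorphic functions}\label{Subs:aut}

\begin{lem}\label{Lem:liouville}
Let $R\subset\R^s_{>0}$ be an open set meeting $v(Y)$. An automorphic function
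$f$ which is holomorphic on $Y\cap v^{-1}(R)$ is constant.
\end{lem}

\begin{proof}
Let $r+p$ be the generic rank of $w|_Y$ and put $q=k-r-p$. Choose a smooth
function $\rho\geq0$ with compact support in $R$ which is positive somewhere on
$v(Y)$. Put
\[
\eta_0=\rho(v)\,\omega^r,\quad
\kappa=i\sum_{\sigma\in\PC}dw_\sigma\wedge d\bar w_\sigma,\quad
\alpha=dz-\sum_{\sigma\in\PC}\overline{w_{\sigma^*}}\,dw_\sigma\,e_\sigma,\quad
\mu=i\sum_{j=1}^s\alpha_j\wedge\bar\alpha_j .
\]
On $Y$ we have $\eta_0\wedge dw_\tau=\eta_0\wedge d\bar w_\tau=0$ for
$\tau\in\PR$, so $\eta_0$ is closed. For $\gamma\in N$ we have
$\gamma^*\alpha-\alpha=\sum_{\tau\in\PR}\tau(a')\,dw_\tau\,e_\tau$. Hence all
forms $\eta_0\wedge\kappa^j\wedge\mu^l$ descend to $\widehat Y$, with compact
support. Every term of $d\mu$ contains a factor $d\bar w_\sigma$, and a form with
more than $r+p$ factors of the kind $d\bar w_\tau$, $\tau\in\Phi$, vanishes
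on~$Y$.

If $q>0$, it follows that $\eta=\eta_0\wedge\kappa^p\wedge\mu^{q-1}$ is closed.
Stokes' formula gives
\begin{equation}\label{Eqn:stokes}
\int_{\widehat Y}i\,df\wedge d\bar f\wedge\eta=0,
\end{equation}
and the integrand is non-negative. At generic points, $\omega^r\wedge\kappa^p$
is a volume form transverse to the fibres of $w|_Y$, and $\mu$ is positive on
these fibres. So $df$ vanishes along these fibres where $\rho(v)>0$, and hence at
all generic points. Thus, for any value of $q$, the form $df$ is generically a
combination of the $dw_\tau$, $\tau\in\Phi$.

If $p>0$, take $\eta=\eta_0\wedge\kappa^{p-1}\wedge\mu^q$. Counting factors as
before gives $d\bar f\wedge d\eta=0$, so~\eqref{Eqn:stokes} holds again. As
$\kappa$ is positive on the fibres of $\pi$ in $w(Y)$, the form $df$ vanishes on
the kernel of $d(\pi|_Y)$. Now apply Lemma~\ref{Lem:rec}.
\end{proof}

\begin{prop}\label{Prop:aut}
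Suppose that every periodic set of dimension strictly between $0$ and $k$ is
special. Then every automorphic function on $Y$ is constant.
\end{prop}

\begin{proof}
We first show that a special set properly contained in $Y$ has $s_L<r$. After
conjugation this set is $S=V\times(P\cap\B)$. Since $\pi(S)\subset A_Y$, we have
$s_L\leq r$. Suppose that equality holds. Then
$\pi(Y)\subset A_Y\cap\HH^s=\pi(S)$. By Lemma~\ref{Lem:stab}, every
$\gamma\in\Gamma_Y$ has $u\in L$ and $a\in\xi L$.

If $\sigma,\tau\in\Phi$ agree on $L$, the holomorphic function
$w_\sigma/\sigma(\xi)-w_\tau/\tau(\xi)$ is therefore automorphic. It vanishes on
$S$, hence on $Y$ by Lemma~\ref{Lem:liouville}. Thus $w(Y)\subset P$. Next let
$\ell$ be a rational linear form on $\C^s$ vanishing on $V$. On $Y$ we have
$\ell(z)\circ\gamma=\ell(z)+\ell(c)$. For $\gamma\in\Lambda_Y$ the numbers
$\ell(c)$ are rational with a common denominator $j$. So $\exp(2\pi ij\ell(z))$
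is automorphic, and $\ell(z)$ vanishes on $Y$ as well. Since $V$ is defined over
$\Q$, we get $Y\subset S$, a contradiction.

Now let $f$ be automorphic, and let $\Pi$ be the union of the singular set of $Y$
and the polar set of $f$. This analytic set is $\Gamma_Y$-invariant, so its
irreducible components are periodic. They are therefore points or special sets
with $s_L<r$. Thus $v(\Pi)$ is a countable union of manifolds of dimension less
than $r$, and it is closed because $v$ is proper on $\widehat Y$. But $v(Y)$
contains an open subset of the $r$-dimensional space $\Im A_Y$. So
Lemma~\ref{Lem:liouville} applies with $R=\R^s_{>0}\setminus v(\Pi)$.
\end{proof}

\subsection{An arithmetic lemma}

The graph argument in the next proof is close to a theorem of Murty on minimally
connected matroids~\cite{Mur}.

\begin{lem}\label{Lem:arith}
Let $K_1=K_1'$ be a subfield of $K$ and let $W\subset K$ be a non-zero
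$K_1$-subspace. For a set $\Sigma$ of embeddings let $[\Sigma]$ be the span of
their restrictions in $\Hom_\Q(W,\C)$. Assume that
\begin{enumerate}[\rm(1)]
\item elements of $\PR$ that agree on $K_1$ are proportional on $W$;
\item no element of $\PR$ agrees on $K_1$ with an element of $\PR'$;
\item $[\Phi]\cap[\bar\Phi]=[\PR]$.
\end{enumerate}
Then $W=\xi L$ for some $\xi\in K^*$ and some subfield $L=L'$ from which $\Phi$
is induced.
\end{lem}

\begin{proof}
Fix $\tau_0\in\PR$. Let $\Sigma$ be the set of embeddings agreeing with $\tau_0$
on $K_1$, and let $\mathcal L$ be the set of lines $\C\sigma|_W$,
$\sigma\in\Sigma$. By (2) we have $\Sigma\subset\Phi\cup\bar\Phi$. Decomposing
(3) into weight spaces for $K_1$ and using (1), we obtain
\[
[\Sigma\cap\Phi]\cap[\Sigma\cap\bar\Phi]=x:=\C\tau_0|_W .
\]
So $\mathcal L\setminus\{x\}$ is the disjoint union of the set $\mathcal L_+$ of
lines coming from $\Phi$ and its complex conjugate $\mathcal L_-$. The group
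$\Aut(\C/\tau_0(K_1))$ acts transitively on $\mathcal L$ and preserves linear
dependence.

We claim that $\mathcal L$ is linearly independent. Otherwise let $j\geq3$ be
the least size of a dependent subset. Join two lines by an edge if they lie in a
common dependent subset $C$ of size $j$. Suppose that such a $C$ meets both
$\mathcal L_+$ and $\mathcal L_-$. In a linear relation supported on $C$, the
part coming from $\mathcal L_+$ lies in $x$, and so does the part coming from
$\mathcal L_-$. Hence both sets $(C\cap\mathcal L_\pm)\cup\{x\}$ are dependent.
This gives $j\geq2(j-1)$, which is false. So no edge joins $\mathcal L_+$ to
$\mathcal L_-$.

By transitivity $x$ has a neighbour, and by conjugation it has one on each side.
Thus removing $x$ disconnects its component. By transitivity the same holds for
every vertex. This is impossible for a leaf of a spanning tree of a component,
and the claim is proved.

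The claim gives $|\mathcal L|\leq\dim_{K_1}W$. Choose $0\neq\xi\in W$, and let
$L\supset K_1$ be the field generated by $\xi^{-1}W$. Two embeddings are
proportional on $W$ exactly when they agree on $L$. So
$[L:K_1]=|\mathcal L|\leq\dim_{K_1}W$, and $W=\xi L$. Distinct embeddings of $L$
are linearly independent, so (3) now says:
\begin{itemize}
\item[$(*)$] an embedding of $L$ with an extension in $\Phi$ and an extension in
$\bar\Phi$ has an extension in $\PR$.
\end{itemize}

Let $\tau\in\PR$, and let $\sigma_1,\dots,\sigma_m$ be all the extensions of
$\tau'|_L$, where $m=[K:L]$. If one of them is not real, its conjugate is also
among them, and $(*)$ contradicts (2). So they are real, and they lie in $\PR'$
by (2). The embeddings $\sigma_i'\in\PR$ agree with $\tau$ on $K_1$, hence on $L$
by (1). They are therefore all the extensions of $\tau|_L$. For $l\in L$ the
number $\sigma_i'(l')=\sigma_i(l)$ does not depend on $i$, so $l'\in L$. Thus
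$L'=L$, and all extensions of $\tau|_L$ lie in $\PR$.

It follows that, for $\tau\in\PC$, the embedding $\tau|_L$ has no real
extension. By $(*)$ all its extensions lie in $\Phi$. So $\Phi$ is induced
from $L$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{Thm:main}
Let $X=\Gamma\backslash\D$ with $\Gamma$ admissible. The irreducible analytic
subsets of $X$ of positive dimension are exactly the images of the special sets.
Each of them is smooth, has dimension $n/[K:L]$, and is itself a manifold of
Section~\ref{Subs:groups} for the corresponding subfield $L$.
\end{thm}

\begin{proof}
By Proposition~\ref{Prop:special} it suffices to show that every periodic set
$Y$ of dimension $k>0$ is special. We use induction on $k$, for all admissible
groups at once. By Proposition~\ref{Prop:aut}, automorphic functions on $Y$ are
constant.

\emph{Step 1: $Y$ is algebraic.} The subspaces $T_yY\cap(\C^s\times0)$ and
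$dw(T_yY)$ depend meromorphically on $y$. By~\eqref{Eqn:action}, the ratios of
their Pl\"ucker coordinates are automorphic. So at generic points they are fixed
subspaces $V_Y\subset\C^s$ and $P_Y\subset\C^\Phi$. Moreover
$k=\dim V_Y+\dim P_Y$, and $w(Y)$ lies in an affine space $A$ with
direction~$P_Y$.

Choose $I\subset\Phi$ such that $(w_\tau)_{\tau\in I}$ are coordinates on $A$.
Let $\ell$ be a linear form on $\C^s$ vanishing on $V_Y$. Near a generic point,
$\ell(z)|_Y$ is a function of these coordinates, and its partial derivatives of
all orders are meromorphic on $Y$. Since $\ell(z)\circ\gamma-\ell(z)$ is affine
in $w$, the second derivatives are automorphic, hence constant. So there is a
polynomial map $Q\colon A\to\C^s/V_Y$ of degree at most two with
\[
Y=\{(z,w);\ w\in A\cap\B,\ z\bmod V_Y=Q(w)\}.
\]
Equality holds because the right-hand side is a connected manifold of dimension
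$k$ containing~$Y$.

\emph{Step 2: the subfield.} Let $Y_0$ be a non-empty fibre of $v|_Y$. It is a
real algebraic set, and an affine bundle over a translate of
\[
P_0=\{w\in P_Y;\ w_\tau\in\R\text{ for }\tau\in\PR\}.
\]
The Zariski closure $N_Y$ of $\Lambda_Y$ in $N$ preserves $Y_0$. The group
$\Lambda_Y$ acts freely, properly and cocompactly on both contractible manifolds
$Y_0$ and $N_Y$, so they have the same dimension. The orbits of $N_Y$ are
therefore open in $Y_0$, and $N_Y$ is transitive on $Y_0$.

Let $W\subset K$ be the $\Q$-span of the components $a$ of the elements of
$\Lambda_Y$. It is a $K_Y$-subspace, and it is non-zero by Lemma~\ref{Lem:rec}.
Transitivity gives $P_0=\Phi(W\otimes\R)$. The projection of $P_Y$ to $\C^{\PR}$
is the direction of $A_Y$, which is defined over $\R$. So $P_0$ spans $P_Y$
over~$\C$.

We apply Lemma~\ref{Lem:arith} with $K_1=K_Y$. Conditions (1) and (2) follow from
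Lemma~\ref{Lem:max}. An element of $[\Phi]\cap[\bar\Phi]$ is given by a complex
linear form on $P_Y$ which agrees on $P_0$ with an antilinear form. It vanishes
on the complex subspace $\{w\in P_Y;\ w_\tau=0\text{ for }\tau\in\PR\}$ of
$P_0$, so it lies in $[\PR]$. This is (3). We conclude that $W=\xi L$, where
$L=L'$ and $\Phi$ is induced from~$L$.

\emph{Step 3: $Y$ is special.} Choose $\gamma_0=g(u_0,a_0,c_0)\in\Gamma_Y$ with
$u_0\neq1$. Conjugating by means of $g(1,b,0)$, $b=a_0/(1-u_0)$, we may assume
that $a_0=0$. The diagonal map defined by $u_0$ preserves $A$ and does not have
the eigenvalue $1$. Hence $A=P_Y$. Since $P_Y$ meets $\B$, the sign of
$\tau(\xi)$, $\tau\in\PR$, depends only on $\tau|_L$. After multiplying $\xi$ by
an element of $L$, these signs are positive, and $P_Y=P(L,\xi)$.

The commutators in $\Lambda_Y$ are translations preserving $Y$, and they span
$V=V(L,\xi)$. So $V\subset V_Y$. Conversely, let $e\in V_Y$ and $y\in Y_0$. Some
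$g(1,\xi l,c)\in N_Y$ maps $y$ to $y+(e,0)$. Then $\psi(l)=0$ for all
$\psi\in\Psi$, hence for all non-real $\psi$. By~\eqref{Eqn:sub}, $\Im e$ is a
combination of the $f_\psi$ with $\psi\in\Psi_\R$. The same applies to $ie$, so
$V_Y$ lies in the complex span of these $s_L$ vectors. Therefore $V_Y=V$, and
condition (a) of Definition~\ref{Defn:special} holds.

By Lemma~\ref{Lem:stab}, every $\gamma\in\Gamma_Y$ has $u\in L$ and satisfies
$Q(u\cdot w+\Phi(a))=Q(w)+c$. The affine map $dQ$ is thus periodic with respect
to a spanning subset of $P_Y$, so it is constant. Applying $\gamma_0$ gives
$dQ=0$. Hence $Y$ is a translate of $V\times(P_Y\cap\B)$ by an element of
$\C^s$, and $U_Y\subset U_{L,\xi}$. Finally $U_Y$ acts cocompactly on
$v(Y)\cong\R_{>0}^{s_L}$, so it has rank $s_L$. This is condition~(b).
\end{proof}

\section{Properties of the quotient manifolds}

We draw the consequences of Theorem~\ref{Thm:main}, answer the remaining
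questions of~\cite{MO}, and determine the deformations of $X$.

\subsection{Meromorphic functions and vector fields}

\begin{cor}\label{Cor:inv}
Every irreducible analytic subset of $X$ has algebraic dimension zero. The
Kodaira dimension of $X$ is $-\infty$, and $\Aut^0(X)\cong(\C^*)^s$ acts freely.
\end{cor}

\begin{proof}
By Theorem~\ref{Thm:main}, Proposition~\ref{Prop:aut} holds unconditionally.
This gives the first claim. It also shows that an automorphic function on $\D$
with a non-trivial character is zero. This applies to the coefficient of a
pluricanonical form, by~\eqref{Eqn:unimod}, and to the coefficients of
$\partial/\partial w_\tau$ in a holomorphic vector field. The remaining
coefficients of the field are then invariant, hence constant. So $\Aut^0(X)$ is
the image of $\C^s$. An element of $\Gamma$ fixing some $w\in\B$ has $u=1$ and
$a=0$. The isotropy group of every point is therefore $\Gamma\cap\R^s$, which is
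a lattice of $\R^s$.
\end{proof}

\subsection{Manifolds without subvarieties}

Here a \emph{proper subvariety} is an irreducible analytic subset other than a
point or $X$.

\begin{cor}\label{Cor:simple}
\begin{enumerate}[\rm(i)]
\item If $\Phi$ is primitive, then $X$ has no proper subvariety.
\item For any $\Phi$, the twist $X_t$ has no proper subvariety when $t$ lies
outside a countable union of proper affine subspaces of $\Hom(U,\C^s)$.
\item Let $K$ be totally real and $t_\Gamma=0$, as in~\cite{MO}. Then $X$ has a
proper subvariety if and only if $\Phi$ is not primitive. For $d=2$ this happens
if and only if $K$ is biquadratic.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate. For (ii), let $L\neq K$. Condition (a) gives
$V\neq\C^s$, and (b) for $\Gamma^t$ requires $t(u)+t_\Gamma(u)\in V+\Q^s$ for
some $u\neq1$. There are countably many choices of $L$, $\xi$ and $u$.

For (iii), suppose that $\Phi$ is induced from $L_1\neq K$. Its complement
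$\Phi'$ is induced from $L_1'$, hence so is $\Phi$. By Galois theory $\Phi$ is
induced from $L=L_1\cap L_1'$. Condition (a) holds because $\lambda$ is
bijective. Condition (b) holds because $U$ has finite index in $\mathcal U$, and
$\mathcal U\cap L$ has rank $s_L$. For $d=2$ the field $L$ is a quadratic
subfield different from $F$, so $K$ is biquadratic. Conversely, in a biquadratic
field the two elements of a type differ by an automorphism of order two, and the
type is induced from its fixed field.
\end{proof}

\begin{ex}
Let $1\leq s\leq d$, let $F$ be totally real of degree $d$, and let $p$ be a
prime that splits completely in $F$. Choose $\Delta\in F$ with exactly $s$
positive conjugates and with odd valuation at exactly one prime above $p$. Put
$K=F(\sqrt\Delta)$. If a type is induced from $L=L'$, then $\Delta$ is a square
times an element of $F_1=L\cap F$. The number of primes above $p$ at which
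$\Delta$ has odd valuation is then divisible by $[F:F_1]$, so $L=K$. Hence for
all $n\geq2s\geq2$ there are $n$-dimensional manifolds $X$ with
$\Aut^0(X)\cong(\C^*)^s$ and without proper subvarieties. By
Theorem~\ref{Thm:def} below, all their deformations share these properties.

On the other hand, take $K=F(\sqrt p)$ and $\Phi=\{\tau;\ \tau(\sqrt p)>0\}$.
The corresponding manifold of~\cite{MO} contains Inoue surfaces. So both cases
of (iii) occur for every $d\geq2$.
\end{ex}

\subsection{Locally conformally K\"ahler metrics and the Anosov property}
\label{Subs:questions}

\begin{prop}
If $d\geq2$, then $X$ has no locally conformally K\"ahler metric.
\end{prop}

\begin{proof}
Suppose that a Hermitian form satisfies $d\Omega=\vartheta\wedge\Omega$ with
$\vartheta$ closed. The commutator group of $\Gamma$ has finite index in
$\Gamma_N$, so $H^1(X,\R)=\Hom(U,\R)$. After a conformal change we may therefore
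assume that $\vartheta=\sum_{\sigma\in\PR}c_\sigma\,dv_\sigma/v_\sigma$ with
constants $c_\sigma$. Fix $\tau\in\PR$ and put
\[
\eta_1=\bigwedge_{\sigma\in\PR\setminus\{\tau\}}\omega_\sigma,\qquad
\eta_2=\eta_1\wedge\bigwedge_{\sigma\in\PC}i\,dw_\sigma\wedge d\bar w_\sigma
\wedge\bigwedge_{\sigma\in\PR\setminus\{\tau\}}i\,dz_\sigma\wedge d\bar z_\sigma .
\]
These forms are closed, and they are invariant by~\eqref{Eqn:unimod}
and~\eqref{Eqn:action}. Let $(\eta,j)$ be $(\eta_1,d)$ or $(\eta_2,1)$. Stokes'
formula for $v_\tau^{-1}dx_\tau\wedge\eta\wedge\Omega^j$ gives
$(1-jc_\tau)\int_X\omega_\tau\wedge\eta\wedge\Omega^j=0$. Both integrals are
positive, so $1/d=c_\tau=1$.
\end{proof}

Now let $X$ be a manifold of~\cite{MO}. By~\cite[\S3.3]{MO}, each totally
positive unit $\varepsilon$ of $K$ acts on $X$ by
$(z_\tau,w_\tau)\mapsto(\tau(\varepsilon\varepsilon')z_\tau,
\tau(\varepsilon)w_\tau)$.

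\begin{prop}
If $\varepsilon\varepsilon'\neq1$, this automorphism is Anosov on the tangent
bundle of the $\Aut^0(X)$-orbits. Such units exist for every $d\geq2$.
\end{prop}

\begin{proof}
The automorphism multiplies the global frame $\partial/\partial z_\tau$ by the
positive numbers $\tau(\varepsilon\varepsilon')$. Their product is $1$, and none
equals $1$ because $\tau$ is injective. For $\varepsilon$ one may take the square
of a unit of infinite order in $F$.
\end{proof}

\subsection{Small deformations}

In this subsection and the next we assume that $F$ is totally real. Then
$\sigma'=\bar\sigma$ for every non-real $\sigma$, so $|\sigma(u)|=1$ on $U$. By
admissibility, a real embedding differs on $U$ from every other embedding. Hence
$\Q(U)=K$.

We need some coordinates. Put $x_\sigma=w_\sigma$ and
$y_\sigma=\overline{w_{\sigma^*}}$ for $\sigma\in\PC$. Let
$\ell_0\colon\R^s\to\R^s$ be the linear map with $\ell_0(\Log u)=\Im c$ for all
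$\gamma\in\Gamma$. Define real functions $y_\tau$, $\tau\in\PR$, by
\[
\sum_{\tau\in\PR}y_\tau v_\tau e_\tau=
\Im\Bigl(z-\tfrac12\sum_{\sigma\in\PC}y_\sigma w_\sigma e_\sigma\Bigr)
-\ell_0(\log v).
\]
Under $\gamma$, the expression in parentheses changes by
$c+\sum_{\tau\in\PR}\tau(a')\tau(u)w_\tau e_\tau$ plus a real vector. Hence
\[
y_\tau\circ\gamma=\tau(u)^{-1}y_\tau+\tau(a')\qquad(\tau\in\Phi).
\]
Define $\mathbf a\colon\D\to K_\R$ by $\tau(\mathbf a)=x_\tau$ and
$\tau'(\mathbf a)=y_\tau$ for $\tau\in\Phi$. Then
$\mathbf a\circ\gamma=u\mathbf a+a$, and $(\mathbf a,v)$ identifies
$\R^s\backslash\D$ with $K_\R\times\R^s_{>0}$. The forms $\db y_\tau$,
$\tau\in\Phi$, and $\db\log v_\tau$, $\tau\in\PR$, are an $N$-invariant,
$\db$-closed frame of $(0,1)$-forms. For a function $f$ of $(\mathbf a,v)$ we
have
\begin{equation}\label{Eqn:dbar}
\db f=\sum_{\tau\in\Phi}\frac{\partial f}{\partial y_\tau}\,\db y_\tau+
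\sum_{\tau\in\PR}v_\tau\Bigl(\frac{\partial f}{\partial v_\tau}
-i\frac{\partial f}{\partial x_\tau}\Bigr)\db\log v_\tau .
\end{equation}

Let $\OO_\chi$ be the sheaf on $X$ of holomorphic functions with
$f\circ\gamma=\chi(u)f$. The next proof uses Fourier series and Liouville's
inequality, as is done in~\cite{OtT} for the manifolds of~\cite{OT}.

\begin{prop}\label{Prop:coh}
The natural map $\Hom(U,\C)\to H^1(X,\OO)$ is surjective, and
$H^1(X,\OO_\sigma)=0$ for all $\sigma\in\Phi$.
\end{prop}

\begin{proof}
Let $\chi=1$ or $\chi\in\Phi$. The group $(\C^*)^s=\C^s/(\Gamma\cap\R^s)$ acts
holomorphically on the finite-dimensional space $H^1(X,\OO_\chi)$. Translation
by $c=\sum c_\tau e_\tau$ adds $\Im c_\tau/v_\tau$ to $y_\tau$ for $\tau\in\PR$,
and fixes $w$. In the frame above one sees that it multiplies the sup norm of an
$\OO_\chi$-valued $(0,1)$-form by at most $O(1+|c|)$. The harmonic projection is
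continuous for this norm, whereas a non-trivial weight would grow exponentially.
So the action is trivial. By averaging, every class is represented by an
$\R^s$-invariant form $\phi$.

The coefficients of $\phi$ are functions on $(K_\R/M)\times\R^s_{>0}$, where $M$
is the image of $\Gamma_N$ in $K$. Write~\eqref{Eqn:dbar} as
$\db f=\sum_jD_jf\,\epsilon_j$, with commuting operators $D_j$. A form
$\sum\phi_j\epsilon_j$ is $\db$-closed if and only if $D_i\phi_j=D_j\phi_i$ for
all $i,j$. Averaging over $K_\R/M$ commutes with the $D_j$ and preserves
equivariance. So there are two cases to consider.

Suppose that the coefficients have mean zero. Let $D_0=\partial/\partial y_\tau$
for a fixed $\tau\in\PR$. It multiplies the character
$\exp(2\pi i\Tr(b\mathbf a))$ by $2\pi i\tau'(b)$, where $b$ runs through the
dual lattice of $M$. For $b\neq0$ the norm of $b$ is bounded away from zero, so
$|\tau'(b)|\geq C\|b\|^{1-2d}$. Hence $D_0$ is bijective on smooth functions of
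mean zero. The function $f=D_0^{-1}\phi_0$ satisfies $\db f=\phi$. It is
equivariant, since $D_0$ kills $f\circ\gamma-\chi(u)f$.

Suppose now that the coefficients depend only on $v$. The coefficient of
$\db y_\tau$ is then constant, and it transforms by the character $\chi\tau$.
This character is non-trivial: for $\chi\in\Phi$ we have $\chi\neq\tau'$ and
$\Q(U)=K$. So the coefficient is zero. It follows that $\phi=\db G(v)$, where
$G\circ\gamma-\chi(u)G$ is a constant for each $\gamma$. These constants form a
cocycle of the abelian group $U$. For $\chi\neq1$ it is a coboundary, and for
$\chi=1$ it is an element of $\Hom(U,\C)$.
\end{proof}

The tangent sheaf sits in an exact sequence
$0\to\OO^s\to\Theta\to\bigoplus_{\sigma\in\Phi}\OO_\sigma\to0$. Up to sign, the
Kodaira--Spencer map of the family $(X_t)$ is the composite
$\Hom(U,\C^s)\to H^1(X,\OO^s)\to H^1(X,\Theta)$. It is surjective by
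Proposition~\ref{Prop:coh}. By~\cite{KS}, a family over a smooth base with
surjective Kodaira--Spencer map is complete, that is, it locally induces every
deformation of the given fibre. Since $\Gamma$ was any admissible group, we
obtain the following.

\begin{cor}\label{Cor:complete}
The family $(X_t)$ is complete at every $t\in\Hom(U,\C^s)$.
\end{cor}

\subsection{Deformations in the large}

Catanese determined the deformations in the large of complex tori by passing to
the limit in the Albanese maps~\cite{Cat}. We do the same with the developing
maps.

\begin{thm}\label{Thm:def}
Let $F$ be totally real. Let $\mathcal X\to B$ be a proper holomorphic
submersion onto a connected complex manifold, with one fibre isomorphic to $X$.
Then every fibre is isomorphic to a twist $X_t$. In particular,
Theorem~\ref{Thm:main} and Corollary~\ref{Cor:inv} hold for every fibre.
\end{thm}

\begin{proof}
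A twist of a twist is a twist, so we may assume that $B$ is a ball. After a
smooth trivialization, the fibres are given by $\Gamma$-invariant complex
structures $J_b$ on $\D$. Let $B_0$ be the set of $b$ for which there are $t$ and
a biholomorphism $G\colon(\D,J_b)\to\D$ with $G\circ\gamma=\gamma^t\circ G$ for
all $\gamma\in\Gamma$. This set is non-empty, and it is open by
Corollary~\ref{Cor:complete}. We show that it is closed.

Let $b_k\to b$ with $b_k\in B_0$, and let $t_k$ and $G_k=(z^k,w^k)$ be the
corresponding data. We pass to subsequences without mention. Since $\mathcal X$
is locally a holomorphic product, the theorems of Montel and Hurwitz apply to
sequences of $J_{b_k}$-holomorphic functions.

Let $C\subset\D$ be a compact set such that the translates of its interior cover
$\D$. We use the following remark. Suppose that $f_k$ is $J_{b_k}$-holomorphic
and that, for each $\gamma$, the sequence $f_k\circ\gamma-\chi(u)f_k$ is locally
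bounded. Then either $f_k$ converges, or $f_k/\max_C|f_k|$ converges to a
$J_b$-holomorphic function $h\neq0$ with $h\circ\gamma=\chi(u)h$.

\emph{Step 1: $w^k$ converges.} Apply the remark to $w^k_\tau$, and suppose that
the second case occurs. Then $h$ is not constant, since $\tau\neq1$ on $U$. If
$\tau$ is non-real, then $|h|$ is invariant, which contradicts the maximum
principle. If $\tau$ is real, then $\Im h\geq0$, hence $\Im h>0$. So $\arg h$ is
an invariant pluriharmonic function, and $h$ is constant, again a contradiction.
Thus $w^k$ converges. By equivariance the components of the limit are not
constant, so the limit takes values in $\B$.

\emph{Step 2: the Jacobians converge.} Let
$\nu=\bigwedge_j dz_j\wedge\bigwedge_\tau dw_\tau$ and $\nu_k=G_k^*\nu$. These
forms transform by the character $\chi_0=\prod_{\tau\in\Phi}\tau$. The volume
form $|\nu|^2/\prod v_\tau^2$ is invariant under all twists of $\Gamma$. Regard
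$t_k$ as a real linear map $\R^s\to\C^s$ by means of $\Log$, and put
\[
H_k(z,w)=\bigl(z+t_k(\log v),w\bigr).
\]
Then $H_k\circ\gamma=\gamma^{t_k}\circ H_k$, and $H_k$ preserves the volume form.
So all $X_{t_k}$ have the same volume, and
$\int_X|\nu_k|^2/\prod_{\tau\in\PR}(\Im w^k_\tau)^2$ is a positive number
independent of $k$. By Step~1 the forms $\nu_k$ are locally bounded in $L^2$.
They therefore converge, and the limit $\nu_\infty$ is not identically zero. By
Hurwitz's theorem, $\nu_\infty$ vanishes nowhere.

\emph{Step 3: $t_k$ converges.} The $\C^s$-valued form
$\theta=dz-\sum_{\tau\in\Phi}y_\tau\,dw_\tau\,e_\tau$ is $\Gamma$-invariant, and
$d\theta$ lies in the ideal generated by the $dy_\tau$. For $1\leq j\leq s$ and
$\tau\in\PR$, the $n$-form
\[
\eta_{j\tau}=\theta_j\wedge\bigwedge_{\sigma\in\Phi}dy_\sigma\wedge
\bigwedge_{\sigma\in\PR\setminus\{\tau\}}d\log v_\sigma
\]
is therefore closed, and it transforms by $\chi_0^{-1}$. Since $\D$ is convex and
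the actions are affine, linear interpolation is an equivariant homotopy from
$G_k$ to $H_k$. By Stokes' formula,
\[
\int_X\nu_k\wedge\eta_{j\tau}=\int_XH_k^*\nu\wedge\eta_{j\tau}
=\pm(t_k)_{j\tau}\int_X\nu\wedge\bigwedge_{\sigma\in\Phi}\db y_\sigma\wedge
\bigwedge_{\sigma\in\PR}\db\log v_\sigma ,
\]
where $(t_k)_{j\tau}$ is the matrix entry of $t_k$. The last integrand is a
non-zero constant multiple of the invariant volume form. The left-hand side
converges by Step~2, so $t_k$ converges to some $t$.

\emph{Step 4: conclusion.} After a translation, $z^k$ vanishes at a fixed point
of $C$. By Steps~1 and~3, the sequences $z^k\circ\gamma-z^k$ are locally bounded.
The second case of the remark would give a non-zero invariant holomorphic
function with a zero, which is impossible. So $G_k$ converges to a holomorphic
map $G\colon(\D,J_b)\to\D$ with $G\circ\gamma=\gamma^t\circ G$ and
$G^*\nu=\nu_\infty$. It induces a local biholomorphism of the compact quotients,
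hence a covering. As $\D$ is simply connected, $G$ is biholomorphic. Thus
$b\in B_0$.
\end{proof}

\subsection{Possible extensions}

The hypothesis $s>0$ cannot be dropped from Theorem~\ref{Thm:main}. For a CM
field the construction gives abelian varieties of CM type, which contain
divisors.

That $F$ is totally real was used only to obtain $\Q(U)=K$ in
Proposition~\ref{Prop:coh}, and $|\sigma(u)|=1$ in Step~1 of the last proof.
Corollary~\ref{Cor:complete} therefore holds whenever $U$ generates $K$. We have
not been able to prove Theorem~\ref{Thm:def} under this weaker assumption.

\end{document}
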